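\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Discretized circle maps]{On the periods of discretized circle rotations and diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a quasi-periodic circle map is computed on a grid of $N$ points, every orbit becomes periodic. We prove in two settings that the typical period has order $N^{2/3}$, and we identify its limit law. The first is a rotation rounded to a random grid. Here we also find the order of the number of periodic points, which was left open by Adamaszek, Adams and Motta. The second is a random $C^r$ conjugate of a rotation rounded to the uniform grid, with $4/3<r<3/2$. For larger $r$ we obtain power-law bounds on both sides. The limit law is given by the first self-intersection of a Brownian graph on a random flat torus.
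\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an orientation preserving circle homeomorphism with irrational rotation number $\alpha$. Rounding its values to a grid of $N$ points gives a map $f_N$ of a finite set. This map respects the cyclic order, so it has a rational rotation number $p_N/q_N$, and all its cycles have the same length $q_N$. We ask how $q_N$ and the number $\Per_N$ of periodic points grow with $N$.

The question belongs to the study of round-off in dynamical systems advocated by Lanford \cite{Lan98}. For the uniform grid it was considered by Miernowski \cite{Mie06}, for generic and for prevalent diffeomorphisms; see also the account in \cite{Gui16}. If $f$ is bi-Lipschitz conjugate to a rotation, then $|p_N/q_N-\alpha|=O(1/N)$. For typical $\alpha$ this gives $q_N\ge N^{1/2-\eps}$. We know of no better lower bound for typical nonlinear $f$, and of no power saving over the trivial bound $q_N\le N$.

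Adamaszek, Adams and Motta \cite{AAM17} studied the rotation itself on a grid of $N$ independent uniform points. For irrational $\alpha$ they proved that $\Per_N=o(N)$. When $\alpha$ has irrationality exponent $2$, they also proved that $\Per_N\ge N^{1/2-\eps}$ with high probability. They left the order of $\Per_N$ open.

In this paper we show that the exponent is $2/3$ in both problems. For the random grid we treat every $\alpha$ of irrationality exponent $2$ and most $N$. For the uniform grid we use the usual deterministic rounding, and $f$ is a random conjugate of a rotation, chosen once for all $N$.

The exponent has a simple explanation. After $n$ steps the rounding errors add up to about $\sqrt n/N$, while the first $n$ points of the orbit are about $1/n$ apart. The orbit closes when the two lengths match. The difficulty is that the errors are frozen: they stop being fresh exactly when the orbit comes close to its own past. We never follow an orbit into this region. Instead we launch a second orbit shortly before the closing time. The two orbits behave as coalescing Brownian motions, and once they have come together, monotonicity determines the rotation number exactly.

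The closest earlier result on the exponent is due to Hammond and Kenyon \cite{HK11}. They considered the map of $\Z_n\times\Z_m$ in which each site independently points north or east, and found cycles of length of order $n^{4/3}$ for typical $m/n$. This is again the power $2/3$ of the number of states. Our comparison with coalescing Brownian motions \cite{Arr79} is a two-point case of the convergence of compositions of independent monotone maps, established in \cite{Pit97,NT15} and, with a rate, in \cite{KL21}.

Some questions remain. For the uniform grid our bounds do not match when the smoothness exceeds $3/2$, and we prove nothing about an individual analytic map. We also do not identify a limit law for the number of cycles.

In section~\ref{sec:main} we list the assumptions and state the theorems. Section~\ref{sec:bm} treats the limiting object. The theorems are proved in section~\ref{sec:proof}, and section~\ref{sec:app} contains two auxiliary lemmas.

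\medskip
\textbf{Notations:} $\T=\R/\Z$, circle maps are identified with their lifts, and $\|x\|$ is the distance from $x$ to $\Z$. Throughout, $T=N^{2/3}$. The arrow $\Rightarrow$ denotes convergence in law. Positive constants $c,C$ do not depend on $N$ and may change between occurrences. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. We say that $\alpha$ has \emph{exponent $2$} if for every $\eta>0$ there is $c_\eta>0$ with $\|k\alpha\|\ge c_\eta k^{-1-\eta}$ for all $k\ge1$. Almost every number has exponent $2$, as does every algebraic irrational.

\section{Assumptions and the main results}\label{sec:main}

Both problems concern maps of the form
\[
g(\theta)=Q(\theta+\alpha_N),
\]
where $Q=Q_N$ is a random nondecreasing function with $Q(\theta+1)=Q(\theta)+1$. Such a map has a rotation number $\rho(g)$. By monotonicity,
\begin{equation}\label{eq:sign}
\text{if $g^q(\theta)-p-\theta$ takes both signs, then $\rho(g)=p/q$.}
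\end{equation}
We impose the following conditions as $N\to\infty$.

\begin{description}
\item[(A1)] $Q$ is a function of finitely many independent random variables $\xi_k$, attached to points $x_k\in\T$. There is $\ell=\ell_N$ with $T\ell\to0$ such that $|Q(\theta)-\theta|\le\ell$, and $Q(\theta)$ depends only on those $\xi_k$ with $\|x_k-\theta\|\le\ell$.
\item[(A2)] $T^2\sup_\theta|\E Q(\theta)-\theta|\to0$.
\item[(A3)] $T^3\,\E(Q(\theta)-\theta)^2\to a(\theta)$ uniformly, where $a$ is continuous and $\sigma^2:=\int_\T a>0$.
\end{description}

The arithmetic of the angle enters through the lattice of covolume one
\[
\Lambda(\alpha,T)=\bigl\{\bigl(k/T,\;T(k\alpha-m)\bigr):k,m\in\Z\bigr\}.
\]
Call a lattice $\Lambda\subset\R^2$ \emph{admissible} if none of its nonzero vectors has first coordinate $0$. Let $Z=\sigma B$, where $B$ is a standard Brownian motion. For $w=(\tau,y)\in\Lambda$ with $\tau>0$, put
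\[
X^w_u=y+Z_{u+\tau}-Z_u,\qquad u\ge0.
\]
Let $S$ be the first time $t$ such that $X^w_{t-\tau}=0$ for some $w$ with $0<\tau\le t$, and let $V=V(\Lambda,\sigma)$ be this vector $w$. Thus $V$ is the homology class of the first loop made by the graph of $-Z$ on $\R^2/\Lambda$. We check in Lemma~\ref{lem:V} that it is well defined.

We denote by $\Lc\in(0,\infty)$ the first coordinate of $V(\Lambda,1)$ when $\Lambda$ is independent of $B$ and distributed by the Haar probability measure on lattices of covolume one.

\begin{theorem}\label{thm:general}
Assume (A1)--(A3), and suppose that $\Lambda(\alpha_N,T)$ converges to an admissible lattice $\Lambda$. With probability tending to one, $\rho(g)$ is a rational number $p_N/q_N$, written in lowest terms, and
\[
\bigl(q_N/T,\;T(q_N\alpha_N-p_N)\bigr)\Rightarrow V(\Lambda,\sigma).
\]
If instead $\alpha_N$ is random, independent of $Q$, and $\Lambda(\alpha_N,T)$ converges in law to the Haar measure, then $\sigma^{2/3}q_N/T\Rightarrow\Lc$.
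\end{theorem}

Our first application is the model of \cite{AAM17}. Take $N$ independent uniform points of $\T$. Let $f_N$ send each of them, $x$, to the last sample point in the arc $[x,x+\alpha]$.

\begin{theorem}\label{thm:random}
Let $\alpha\in(0,1)$ have exponent $2$, and let $N$ be uniform on $\{1,\dots,M\}$. As $M\to\infty$, we have $N^{-2/3}q_N\Rightarrow\Lc$, and the laws of $N^{-2/3}\Per_N$ are tight.
\end{theorem}

In particular, if $w_N\to\infty$, then along a set of integers $N$ of density one,
\[
\Pp\bigl(N^{2/3}/w_N\le q_N\le \Per_N\le w_NN^{2/3}\bigr)\to1.
\]

For the second application fix a non-integer $r>4/3$ and an orientation preserving $C^r$ circle diffeomorphism $h_0$. Let $\varphi$ be smooth and even, with $\varphi=0$ outside $(-2,2)$ and $\varphi'<0$ on $(0,2)$. Let $\zeta_{j,k}$, for $j\ge0$ and $k\in\Z/2^j\Z$, be i.i.d.\ with a density in $C^\infty(\R)$ supported in $[-1,1]$. Define
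\begin{equation}\label{eq:h}
h(\theta)=h_0(\theta)+a_0\sum_{j\ge0}2^{-jr}\sum_{k\in\Z}\zeta_{j,k}\,\varphi(2^j\theta-k).
\end{equation}
The constant $a_0>0$ is so small that $h'\ge c$ for all values of the coefficients. Then $h$ is a diffeomorphism with a deterministic bound on its $C^r$ norm. Put
\[
f(x)=h\bigl(h^{-1}(x)+\alpha\bigr),\qquad P_N(x)=\frac{\lfloor Nx+1/2\rfloor}N,\qquad f_N=P_N\circ f,
\]
where $f_N$ acts on the uniform grid $N^{-1}\Z/\Z$.

\begin{theorem}\label{thm:uniform}
\begin{enumerate}[1)]
\item Let $4/3<r<3/2$, and let $\alpha$ be independent of $h$ and have a density. Then
\[
\Bigl(\frac{\sigma}{N}\Bigr)^{2/3}q_N\Rightarrow\Lc,\qquad\text{where }\ \sigma^2=\frac1{12}\int_\T\frac{d\theta}{h'(\theta)^2}.
\]
\item Let $r>4/3$, let $\alpha$ have exponent $2$, and put $\gamma_*=\min(2/3,1/r)$. For every $\eps>0$,
\[
\Pp\bigl(N^{1/2+\gamma_*/4-\eps}\le q_N\le\Per_N\le N^{1-\gamma_*/2+\eps}\bigr)\to1.
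\]
\end{enumerate}
\end{theorem}

For $r<3/2$ both exponents in part 2) equal $2/3$. For every finite $r$ they lie strictly between $1/2$ and $1$.

\section{Brownian motion on a flat torus}\label{sec:bm}

In this section $\Lambda$ is a fixed admissible lattice.

\begin{lemma}\label{lem:V}
Almost surely $S$ is finite, and $V$ is unique and primitive.
\end{lemma}

\begin{proof}
Fix $w=(\tau,y)$ with $\tau>0$. The variables $X^w_{2k\tau}$, $k\ge0$, are i.i.d.\ Gaussian, so $X^w$ has a zero. On a bounded time interval only finitely many $w$ can produce a zero. Hence $S$ is finite and is attained.

Suppose that distinct vectors $w$ and $w'$ both work at time $S$. By admissibility their first coordinates differ, say $\tau<\tau'$. Then
\[
X^{w'-w}_{S-\tau'}=X^{w'}_{S-\tau'}-X^w_{S-\tau}=0.
\]
This is a loop completed at time $S-\tau<S$, a contradiction.

Finally, suppose $V=kw$ with $k\ge2$ and $w=(\tau,y)$. Then $\sum_{i=1}^{k}X^w_{S-i\tau}=0$, so $X^w$ vanishes somewhere in $[0,S-\tau]$. This contradicts the minimality of $S$ or the uniqueness of $V$.
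\end{proof}

We will use the following result on slow points.

\begin{theorem}[\cite{Dav83}]\label{thm:davis}
Almost surely, $\sup_{t\ge0}\liminf_{u\downarrow0}(B_{t+u}-B_t)/\sqrt u=1$.
\end{theorem}

Apply this to $B$ and $-B$, and use continuity in $u$. It follows that, almost surely, for \emph{every} $t$ there is a sequence $u_k\downarrow0$ with $|B_{t+u_k}-B_t|\le2\sqrt{u_k}$.

We now show that $\{V=v\}$ can be detected before the loop closes. Fix $v=(\tau,y)\in\Lambda$ with $\tau>0$, and fix $\eps,\delta>0$. Take $s\in\{0,\delta,2\delta,\dots\}$ and a sign $\varsigma=\pm1$. Let $Z'$ start at time $s$ from $Z_s+2\varsigma\eps$. It moves as an independent copy of $Z$ until it meets $Z$, and equals $Z$ afterwards. Let $E(s,\varsigma)$ be the event that:
\begin{enumerate}[(i)]
\item $0<\varsigma X^v_s<\eps$, and $|X^v_{s'}|>\eps$ for $s'=0,\delta,\dots,s-\delta$;
\item $|Z'_{s+\tau}-Z_{s+\tau}|<\eps$;
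\item $y'+Y_{u+\tau'}-\widetilde Y_u\ne0$ for all $Y,\widetilde Y\in\{Z,Z'\}$, all $(\tau',y')\in\Lambda$ with $\tau'>0$, and all $u\le s+\tau-\tau'$ for which both values are defined.
\end{enumerate}

\begin{lemma}\label{lem:trap}
For every $\eta>0$ there are $\eps,\delta>0$ such that
\[
\sum_{s,\varsigma}\Pp(E(s,\varsigma))\ge\Pp(V=v)-\eta.
\]
\end{lemma}

\begin{proof}
Use one Brownian motion $W$, independent of $B$, for all the paths $Z'$: before the meeting time, $Z'_{s+u}=Z_s+2\varsigma\eps+\sigma W_u$. Let $s^*$ be the first multiple of $\delta$ with $|X^v_{s^*}|<\eps$, and let $\varsigma^*$ be the sign of $X^v_{s^*}$. Almost surely (i) holds for this pair and for no other. So the sum equals $\Pp(E(s^*,\varsigma^*))$.

We work on $\{V=v\}$. The first zero of $X^v$ is $s_0=S-\tau$, and $s_0>0$ almost surely. For small $\eps$, the time $\inf\{u:|X^v_u|<\eps\}$ is smaller than $s_0$, and it tends to $s_0$ as $\eps\to0$. It is also the limit of $s^*$ as $\delta\to0$. We may therefore choose $\delta=\delta(\eps)$ so that, as $\eps\to0$, we have $s^*\to s_0$ in probability and $s^*<s_0$ with probability tending to one.

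Condition on $B$, and take the sequence $u_k$ given by Theorem~\ref{thm:davis} at $t=s_0$. By Blumenthal's zero-one law, $W_{u_k}/\sqrt{u_k}$ is almost surely unbounded above and below. Hence $W_u-(B_{s_0+u}-B_{s_0})$ takes both signs on every interval $(0,u_0)$. By continuity, for fixed $u_0$ the same holds for $Z'_{s^*+u}-Z_{s^*+u}$, computed as if no meeting had occurred, once $\eps$ and $|s^*-s_0|$ are small. Thus the time $Z'$ takes to meet $Z$ tends to zero in probability, and so does $\sup|Z'-Z|$. This gives (ii).

It remains to check (iii). Let $\mu$ be the infimum of $|X^w_u|$ over two families:
\begin{itemize}
\item $w=(\tau',y')\ne v$ with $\tau'>0$, and $0\le u\le S-\tau'$;
\item $w=v$, and $0\le u\le s_0-\tau/2$.
\end{itemize}
By Lemma~\ref{lem:V}, $\mu>0$. With probability tending to one, $\sup|Z'-Z|<\mu/2$ and $Z'=Z$ after time $s^*+\tau/2$. Since $s^*+\tau<S$, this proves (iii) for both families.

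In the remaining case $w=v$ and $s_0-\tau/2<u\le s^*$. Then $Y_{u+\tau}=Z_{u+\tau}$. The expression in (iii) is therefore either $X^v_u$ or, when $u=s^*$ and $\widetilde Y=Z'$, it is $X^v_{s^*}-2\varsigma^*\eps$. Neither vanishes.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The main step is a certificate for the rotation number that uses only $O(T)$ values of $g$.

\begin{lemma}\label{lem:key}
Assume (A1)--(A3), and let $\Lambda(\alpha_N,T)$ converge to an admissible lattice $\Lambda$. Let $v\in\Lambda$ be primitive with positive first coordinate. Choose integers $p,q$, depending on $N$, such that $(q/T,T(q\alpha_N-p))\to v$.

For every $\eta>0$ there are events $\mathcal C_N\subset\{\rho(g)=p/q\}$, each determined by $O(T)$ successively chosen evaluations of $g$, such that
\[
\liminf_{N\to\infty}\Pp(\mathcal C_N)\ge\Pp(V=v)-\eta.
\]
\end{lemma}

\begin{proof}[Derivation of Theorem~\ref{thm:general} from Lemma~\ref{lem:key}]
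Since $v$ is primitive, $p$ and $q$ are coprime for large $N$. Distinct vectors $v$ give distinct fractions for large $N$. The probabilities $\Pp(V=v)$ sum to one by Lemma~\ref{lem:V}. So the lower bounds force $\Pp(\rho(g)=p/q)\to\Pp(V=v)$, which is the first assertion.

Haar-almost every lattice is admissible. By Skorokhod's representation we may assume that the random lattices converge almost surely, and apply the first assertion conditionally on them. Finally, the matrix $D=\diag(\sigma^{2/3},\sigma^{-2/3})$ preserves the Haar measure, and it maps the graph of $\sigma B$ to the graph of a standard Brownian motion. Hence $DV(\Lambda,\sigma)$ has the law of $V(D\Lambda,1)$, and the second assertion follows.
\end{proof}

\subsection{Independent copies}

Let $\xi^{(0)},\xi^{(1)},\dots$ be independent copies of the array $\xi=(\xi_k)$, and let $Q_i$ be the map built from $\xi^{(i)}$. An \emph{auxiliary orbit} is a sequence
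\[
\tilde\theta_i=Q_i(\tilde\theta_{i-1}+\alpha_N).
\]
We consider one or two such orbits, driven by the same maps $Q_i$. The second may be launched later, at a fixed distance from the first. A \emph{contact} is a pair of positions, on the same orbit or on different ones, that have \emph{different} time indices and are within $2\ell$ of each other on $\T$.

\begin{lemma}\label{lem:couple}
Assume (A1), except possibly the condition $T\ell\to0$. Over any finite time horizon, the auxiliary orbits can be coupled with the corresponding orbits of $g$ so that they agree up to the first contact.
\end{lemma}

\begin{proof}
Step $i$ consults the variables $\xi^{(i)}_k$ attached to points within $\ell$ of the evaluation points. The set of these indices $k$ is determined by $\xi^{(1)},\dots,\xi^{(i-1)}$.

Define $\xi_k=\xi^{(i)}_k$, where $i$ is the first step that consults $k$. If no step does, put $\xi_k=\xi_k^{(0)}$. Conditioning successively on the steps shows that $\xi$ has the required product law. Before the first contact no index is consulted at two different steps. So the map $g$ built from $\xi$ reproduces the auxiliary orbits.
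\end{proof}

Write $i_s=\lfloor sT\rfloor$. Start the first orbit at $\tilde\theta_0=0$, and launch the second at $\tilde\theta'_{i_s}=\tilde\theta_{i_s}+2\varsigma\eps/T$. Put
\[
Z^N_t=T(\tilde\theta_{i_t}-i_t\alpha_N),\qquad Z'^N_t=T(\tilde\theta'_{i_t}-i_t\alpha_N).
\]

\begin{lemma}\label{lem:clt}
Under the assumptions of Lemma~\ref{lem:key}, $(Z^N,Z'^N)\Rightarrow(Z,Z')$, uniformly on bounded time intervals.
\end{lemma}

\begin{proof}
The increments are at most $T\ell\to0$. By (A2), their conditional means add up to $o(1)$ over $O(T)$ steps. By (A3), the conditional variance at step $i$ is $T^{-1}(a(\tilde\theta_{i-1}+\alpha_N)+o(1))$. Doob's inequality then gives $\tilde\theta_i=i\alpha_N+o(1)$ in probability, uniformly for $i=O(T)$.

For each integer $m\ne0$ we have $T\|m\alpha_N\|\to\infty$, since otherwise $\Lambda$ would contain a nonzero vector with first coordinate $0$. By Weyl's criterion, the points $i\alpha_N$, $i\le tT$, equidistribute for every $t>0$. So the variances up to time $t$ add up to $\sigma^2t+o(1)$. The same argument applies to the second orbit.

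By the martingale central limit theorem the pair is tight, and every limit point consists of two continuous martingales with quadratic variation rate $\sigma^2$. When $\|\tilde\theta_i-\tilde\theta'_i\|>2\ell$, the next two increments are conditionally independent. Hence the limiting covariation is constant on every interval on which the paths differ. By L\'evy's theorem they are independent Brownian motions until they meet. Since the $Q_i$ are monotone, $\varsigma(Z'-Z)$ is a nonnegative martingale. It therefore stays at $0$ after reaching it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Choose $\eps,\delta$ by Lemma~\ref{lem:trap}, with $\eta/2$ in place of $\eta$. Put
\[
\theta_i=g^i(0),\qquad H(\theta)=T\bigl(g^q(\theta)-p-\theta\bigr).
\]
Let $\mathcal C(s,\varsigma)$ be the event that $s$ is the first multiple of $\delta$ with $|H(\theta_{i_s})|<\eps$, and that
\[
\varsigma H(\theta_{i_s})>0>\varsigma H(\theta_{i_s}+2\varsigma\eps/T).
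\]
These events are disjoint. By \eqref{eq:sign}, each of them implies $\rho(g)=p/q$. It suffices to prove that
\begin{equation}\label{eq:cert}
\liminf_{N\to\infty}\Pp(\mathcal C(s,\varsigma))\ge\Pp(E(s,\varsigma)),
\end{equation}
since we can then take for $\mathcal C_N$ a suitable finite union.

Fix $s$ and $\varsigma$. Realize the convergence in Lemma~\ref{lem:clt} almost surely, and suppose that $E(s,\varsigma)$ holds. We claim that for large $N$ there is no contact up to time $i_s+q$.

Indeed, a contact between times $i$ and $i+k$ produces a nonzero vector
\[
\bigl(k/T,\;T(k\alpha_N-m)\bigr)\in\Lambda(\alpha_N,T),
\]
whose second coordinate cancels the difference of the two rescaled positions up to an error $2T\ell$. These vectors are bounded. Along a subsequence they converge to a nonzero vector of $\Lambda$, whose first coordinate is positive by admissibility. In the limit we contradict (iii).

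Let $\widetilde H$ denote the values of $H$ computed with the auxiliary orbits. At the time $i_{s'}$ of the first orbit, with $s'\le s$, the value $\widetilde H$ converges to $X^v_{s'}$. At the launch point of the second orbit it converges to
\[
X^v_s+(Z'_{s+\tau}-Z_{s+\tau})-2\varsigma\eps.
\]
By (i) and (ii), this number has sign $-\varsigma$. So for large $N$ the auxiliary orbits have no contact and satisfy the inequalities that define $\mathcal C(s,\varsigma)$. Fatou's lemma and Lemma~\ref{lem:couple} give \eqref{eq:cert}.
\end{proof}

\subsection{The random grid}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $\ell=N^{-9/10}$ and $\alpha_N=\alpha-1/N$. For a finite set $X\subset\T$, lifted to $\R$, define
\[
P(y)=\max\bigl(\sup\{x\in X:x\le y\},\;y-\ell/2\bigr),\qquad Q(\theta)=P(\theta+1/N).
\]
For $N$ independent uniform points, with probability tending to one all gaps lie in $(N^{-3},\ell/2)$. On this event $g(\theta)=P(\theta+\alpha)$ restricts to $f_N$ on $X$.

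By Lemma~\ref{lem:lattice} below, $\Lambda(\alpha_N,T)$ converges in law to the Haar measure as $M\to\infty$. Using Skorokhod's representation as before, we may restrict attention to a deterministic sequence $N\to\infty$ along which these lattices converge to an admissible $\Lambda$.

\smallskip\noindent\textbf{Step 1: the period.}
First let $X$ be a Poisson process of intensity $N$. Cut $\T$ into $K=\lceil2/\ell\rceil$ equal cells, and let $\xi_k$ be the configuration in the $k$-th cell. We have
\[
N(Q(\theta)-\theta)=1-\min(\mathcal E,N\ell/2),
\]
where $\mathcal E$ is a standard exponential variable. So (A1)--(A3) hold with $a\equiv1$, and the mean in (A2) is negligible.

Now compare with exactly $N$ points. An event determined by $O(T)$ evaluations of $g$ is decided by reading $m=O(T)=o(K)$ cells. In both models the cells are exchangeable. Hence the law of their contents does not depend on the adaptive choice of the cells. Given their total number, the points in $m$ fixed cells are uniform in both models. This number is binomial in one model and Poisson in the other, with the same mean $Nm/K$.

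The total variation distance between these two laws is at most $m/K\to0$. Moreover, the binomial probability of a value $k$, divided by its Poisson probability, equals
\[
\frac{\Pp\bigl(\mathrm{Poi}(N(1-m/K))=N-k\bigr)}{\Pp(\mathrm{Poi}(N)=N)}\le C.
\]
The first fact transfers Lemma~\ref{lem:key}, and hence Theorem~\ref{thm:general}, to $N$ points. This proves $N^{-2/3}q_N\Rightarrow\Lc$.

\smallskip\noindent\textbf{Step 2: the number of periodic points.}
Choose $\delta>0$ so that all nonzero vectors of $\Lambda(\alpha_N,T)$ have length at least $2\delta$. Put $n=\lfloor\delta T\rfloor$ and $R=\delta\sqrt T/10$. Then $\|k\alpha_N\|\ge\delta/T$ for $1\le k\le n$.

In the Poisson model, take two auxiliary orbits started at distance $N^{-3}$. Define
\[
G_i=N(\tilde\theta'_i-\tilde\theta_i),\qquad U_i=N\bigl(\tilde\theta_i-\tilde\theta_1-(i-1)\alpha_N\bigr),
\]
so that $G_0=N^{-2}$. Let $\nu$ be the first $i\ge1$ at which $G_i=0$, $G_i\ge R$, $|U_i|\ge R$ or $i=n$. Before time $\nu$ both orbits stay within $\delta/(5T)+o(1/T)$ of $\tilde\theta_0+i\alpha_N$. So there is no contact before $\nu$.

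The increments of $G$ are at most $2N\ell\le R$, and their conditional means are negligible. Apart from the truncation in $P$, one step has the form
\[
G_{i+1}=(G_i-\mathcal E'+\mathcal E)\,\mathbf 1_{\{\mathcal E'<G_i\}},
\]
with independent standard exponential variables $\mathcal E,\mathcal E'$. In particular $\Pp(G_1>0)\le2G_0$. When $G_i\ge1$, the increment has second moment at least $c$. When $0<G_i<1$, the orbits merge with probability at least $c$. Summing over $1\le i<\nu$ and applying Lemma~\ref{lem:hit}, we obtain
\[
c\,\E(\nu-1)\le\E\sum_{i<\nu}(G_{i+1}-G_i)^2+\Pp(G_1>0)\le CRG_0.
\]
Optional stopping gives $\E U_\nu^2\le C\E(\nu-1)$ up to a negligible term. Using Lemma~\ref{lem:hit} once more,
\[
\Pp(G_\nu>0)\le\frac{\E(\nu-1)}{n-1}+\Pp(G_\nu\ge R)+\frac{\E U_\nu^2}{R^2}\le\frac{CG_0}{\sqrt T}.
\]

By Lemma~\ref{lem:couple}, this also bounds the probability that two orbits of $g$ at distance $N^{-3}$ have not merged after $n$ steps. By the bound on the likelihood ratio in Step 1, the estimate holds for $N$ points too, with a larger $C$.

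When all gaps lie in $(N^{-3},\ell/2)$, every interval on which $g$ is constant contains a point of $N^{-3}\Z$. Then $\Per_N\le\#g^n(\T)$, and $\#g^n(\T)$ is at most the number of neighbouring pairs in this net that have not merged. The expectation of this number is at most
\[
CN^3G_0/\sqrt T=CT.
\]
Tightness follows from Markov's inequality.
\end{proof}

\subsection{The uniform grid}

In the coordinate $\theta=h^{-1}(x)$, the map $P_N\circ f$ becomes
\[
g(\theta)=Q(\theta+\alpha),\qquad Q=h^{-1}\circ P_N\circ h.
\]
Put $\bar r=\min(r,2)$ and $e(y)=\lfloor y+1/2\rfloor-y$. Since $h^{-1}$ is uniformly $C^{\bar r}$,
\begin{equation}\label{eq:taylor}
N(Q(\theta)-\theta)=\frac{e(Nh(\theta))}{h'(\theta)}+O(N^{1-\bar r}).
\end{equation}

Fix $0<\gamma<1/r$, and choose $j=j(N)$ so that $\lambda=2^{-j}\in[N^{-\gamma},2N^{-\gamma})$. We condition on all coefficients in \eqref{eq:h} except those of level $j$. The latter play the role of the $\xi_k$, with $x_k=k\lambda$. Because $|Q(\theta)-\theta|\le C/N$, the locality required in (A1) holds with $\ell=3\lambda$.

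Let $h_*$ be $h$ with level $j$ removed, so that $h'-h_*'=O(\lambda^{r-1})$. We will use that, for $y\in[1/2,3/2]$ and $u\ge0$,
\begin{equation}\label{eq:bump}
\varphi(y)\ge c,\qquad|\varphi'(y)|\ge c,\qquad\varphi(y)-\varphi(y+u)\ge c\min(u,1).
\end{equation}

\begin{lemma}\label{lem:onestep}
Uniformly in $\theta$ and in the conditioning,
\[
\E Q(\theta)-\theta=O(N^{-\bar r}),\qquad N^2\,\E(Q(\theta)-\theta)^2=\frac1{12h_*'(\theta)^2}+o(1).
\]
\end{lemma}

\begin{proof}
Choose $k$ with $2^j\theta-k\in[1/2,3/2]$, and freeze all coefficients except $\zeta=\zeta_{j,k}$. Then
\[
Nh(\theta)=y_0+\beta\zeta,\qquad h'(\theta)=d_0+d_1\zeta,
\]
where $\beta\ge cN^{1-\gamma r}$ by \eqref{eq:bump}, and $d_1=O(\lambda^{r-1})$.

Let $F$ be bounded and $1$-periodic with mean zero, and let $w$ be smooth with compact support. Repeated integration by parts gives
\[
\int F(y_0+\beta z)\,w(z)\,dz=O(\beta^{-A})\qquad\text{for every }A.
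\]
Apply this to $F=e$ and to $F=e^2-1/12$. Take for $w(z)$ the density of $\zeta$ divided by $d_0+d_1z$, or by its square, respectively. The derivatives of these functions are bounded uniformly. Now use \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem~\ref{thm:uniform}]
Since $r<3/2$, we can take $\gamma\in(2/3,1/r)$. Then $T\ell\to0$, so (A1) holds. Since $r>4/3$, Lemma~\ref{lem:onestep} gives (A2).

For each realization of the whole array, the conditional laws satisfy (A3) with $a=1/(12h'^2)$. Resampling level $j$ changes $\sigma$ by $o(1)$. By Lemma~\ref{lem:lattice}, $\Lambda(\alpha,T)$ converges in law to the Haar measure. Theorem~\ref{thm:general} therefore shows that the conditional law of $\sigma^{2/3}q_N/T$ converges to the law of $\Lc$. We conclude by dominated convergence.
\end{proof}

For part 2) we need to know that two nearby orbits cannot keep making the same rounding errors. We use the elementary bound
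\begin{equation}\label{eq:anti}
\Pp(\|y+\beta\zeta\|\le u)\le Cu(1+1/|\beta|),
\end{equation}
valid for any coefficient $\zeta$ and all $y\in\R$, $\beta\ne0$ and $u>0$.

\begin{lemma}\label{lem:nonres}
Let $\alpha$ have exponent $2$, let $c_0>0$, and put $m=\lceil\log^2N\rceil$. There is $C_0$ such that, with probability tending to one,
\[
\max_{1\le i\le m}\|G\,h_*'(\theta+i\alpha)\|\ge(\log N)^{-C_0}\qquad\text{for all }\theta\in\T,\ G\in[c_0,N].
\]
\end{lemma}

\begin{proof}
Choose a level $j_1$ with $2^{j_1}$ of order $m^3$. The points $\theta+i\alpha$, $1\le i\le m$, are at least $cm^{-2}$ apart. So the values $h_*'(\theta+i\alpha)$ involve disjoint sets of coefficients of level $j_1$.

By \eqref{eq:bump}, each number $Gh_*'(\theta+i\alpha)$ has the form $y+\beta\zeta$, with its own coefficient $\zeta$ and with $|\beta|\ge cm^{-3(r-1)}$. By \eqref{eq:anti}, for fixed $(\theta,G)$ the maximum is below $c'm^{-3(r-1)}$ with probability at most $2^{-m}$, provided $c'$ is small.

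Take a union bound over an $N^{-10}$-net of pairs $(\theta,G)$. The estimate extends to all pairs because $h_*'$ is H\"older with exponent $\bar r-1>1/3$.
\end{proof}

\begin{proof}[Proof of part 2) of Theorem~\ref{thm:uniform}]
Take $0<\gamma'<\gamma_*$ and $\gamma\in(\gamma',1/r)$. Put $n=\lfloor N^{\gamma'}\rfloor$ and $R=\sqrt n$. Below, $\eta$ and $\kappa$ are sufficiently small positive numbers, depending on $r,\gamma,\gamma'$.

By Lemma~\ref{lem:onestep} and Azuma's inequality, an auxiliary orbit satisfies
\begin{equation}\label{eq:tube}
\max_{i\le n}|\tilde\theta_i-\tilde\theta_0-i\alpha|\le N^{\eta-1}\sqrt n
\end{equation}
outside an event of negligible probability. Here we used that $nN^{-\bar r}\le\sqrt n/N$.

On the other hand, $\|k\alpha\|\ge cn^{-1-\eta}$ for $1\le k\le n$. This is much larger than $N^{\eta-1}\sqrt n+\ell$, because $\gamma'<2/3$ and $\gamma'<\gamma$. So one orbit, or two orbits started within $1/N$ of each other, have no contact up to time $n$, except with negligible probability. By Lemma~\ref{lem:couple} we may treat them as orbits of $g$.

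\smallskip\noindent\textbf{Lower bound.}
Apply \eqref{eq:tube} to all starting points in $N^{-1}\Z$. By monotonicity, with probability tending to one,
\[
|g^n(\theta)-\theta-n\alpha|\le2N^{\eta-1}\sqrt n\qquad\text{for all }\theta.
\]
Consequently
\[
c\,q_N^{-2-\eta}\le|p_N/q_N-\alpha|\le2N^{\eta-1}/\sqrt n.
\]
Taking $\gamma'$ close to $\gamma_*$ and $\eta$ small gives the lower bound.

\smallskip\noindent\textbf{Upper bound.}
Every interval on which $Q$ is constant has length at least $c/N$. Take an equally spaced net with $O(N)$ points and spacing at most $1/N$ that meets all these intervals. For two auxiliary orbits started at neighbouring net points, put $G_i=N(\tilde\theta'_i-\tilde\theta_i)$ and $\Delta_i=G_{i+1}-G_i$. There is $c_0>0$ such that
\[
G_0\le1,\qquad G_i\in\{0\}\cup[c_0,\infty),\qquad|\Delta_i|\le C,
\]
and the conditional mean of $\Delta_i$ is at most $b=CN^{1-\bar r}$ in absolute value.

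Assume that the event of Lemma~\ref{lem:nonres} holds; it is determined by the conditioning. We claim that whenever $0<G_i\le R$,
\begin{equation}\label{eq:qv}
\E\bigl[\Delta_i^2+\dots+\Delta_{i+m-1}^2\,\big|\,Q_1,\dots,Q_i\bigr]\ge N^{-3\kappa}.
\end{equation}

Consider one step with gap $G\le2R$ and evaluation points $x$ and $x+G/N$. Put $D=N(h(x+G/N)-h(x))$, where $h$ is the copy used in this step. We have $|e(y+D)-e(y)|\ge\|D\|$ for all $y$. Hence \eqref{eq:taylor} gives
\begin{equation}\label{eq:inc}
|\Delta|\ge c\|D\|-CN^{-1/5}.
\end{equation}

Suppose first that $G_i\lambda^{r-1}\ge N^{-\kappa}$. By \eqref{eq:bump}, $D=y+\beta\zeta$ for one coefficient $\zeta$ of level $j$, with
\[
|\beta|\ge c\min(G_i\lambda^{r-1},N\lambda^r)\ge cN^{-\kappa}.
\]
By \eqref{eq:anti} and \eqref{eq:inc}, $|\Delta_i|\ge cN^{-\kappa}$ with probability at least $1/2$. This gives \eqref{eq:qv}.

Now suppose that $G_i\lambda^{r-1}<N^{-\kappa}$. We show that one of the next $m$ increments exceeds $N^{-\kappa}$ in absolute value, which again gives \eqref{eq:qv}. If none did, the gap would stay within $mN^{-\kappa}$ of $G_i$. At the $k$-th of these steps we would then have
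\[
D=G_i\,h_*'(\tilde\theta_i+k\alpha)+O(mN^{-\kappa}).
\]
Indeed, besides the change of the gap there are three errors:
\begin{itemize}
\item Level $j$ contributes $O(G_i\lambda^{r-1})=O(N^{-\kappa})$.
\item The Taylor remainder is $O(G_i^{\bar r}N^{1-\bar r})$. This is $O(N^{-(r-1)(1-\gamma r)})$ if $r<2$, and $O(N^{-1/3})$ if $r>2$.
\item The evaluation point is within $Cm/N$ of $\tilde\theta_i+k\alpha$. This costs $O(R(m/N)^{\bar r-1})=O(mN^{\gamma'/2-1/3})$.
\end{itemize}
All three are $O(mN^{-\kappa})$ for small $\kappa$. By \eqref{eq:inc} we would get $\|G_ih_*'(\tilde\theta_i+k\alpha)\|=O(mN^{-\kappa})$ for $1\le k\le m$. This contradicts Lemma~\ref{lem:nonres}, and proves the claim.

Let $\nu$ be the first $i$ at which $G_i=0$, $G_i\ge R$ or $i=n$. Sum \eqref{eq:qv} over the multiples $i<\nu$ of $m$. At most $m$ of the increments involved come after time $\nu$. Lemma~\ref{lem:hit} therefore gives
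\[
N^{-3\kappa}\,\E\nu/m\le Cm+2R+4Rb\,\E\nu.
\]
Since $Rb=O(N^{\gamma'/2-1/3})$, the last term can be absorbed when $\kappa$ is small. We obtain $\E\nu\le N^{4\kappa}R$, and then
\[
\Pp(G_n>0)\le\frac{\E\nu}n+\frac{1+b\,\E\nu}R\le\frac{CN^{4\kappa}}{\sqrt n}.
\]

As for the random grid, $\Per_N$ is at most the number of neighbouring pairs that have not merged after $n$ steps. By Markov's inequality, $\Per_N\le N^{1-\gamma'/2+5\kappa}$ with probability tending to one. It remains to take $\gamma'$ close to $\gamma_*$ and $\kappa$ small.
\end{proof}

\section{Appendix}\label{sec:app}

We first record the martingale estimate used for the gap between two orbits.

\begin{lemma}\label{lem:hit}
Let $(G_i)$ be a nonnegative process adapted to $(\mathcal F_i)$, with $G_0$ deterministic, and put $\Delta_i=G_{i+1}-G_i$. Let $\nu$ be a bounded stopping time. Suppose that on $\{i<\nu\}$ we have $G_i\le R$, $|\Delta_i|\le R$ and $|\E[\Delta_i\mid\mathcal F_i]|\le b$. Then
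\[
\Pp(G_\nu\ge R)\le\frac{G_0+b\,\E\nu}R,\qquad\E\sum_{i<\nu}\Delta_i^2\le2RG_0+4Rb\,\E\nu.
\]
\end{lemma}

\begin{proof}
Optional stopping gives $\E G_\nu\le G_0+b\,\E\nu$, and the first bound follows. For the second, write
\[
\sum_{i<\nu}\Delta_i^2=G_\nu^2-G_0^2-2\sum_{i<\nu}G_i\Delta_i,
\]
use $G_\nu^2\le2RG_\nu$, and take expectations.
\end{proof}

The second lemma concerns the distribution of the lattices. Let $u(s)$ be the shear $(\tau,y)\mapsto(\tau,y-s\tau)$. We will use the following consequence of \cite[Theorem 1]{Str13}.

\begin{theorem}[\cite{Str13}]\label{thm:horo}
Let $F$ be a continuous, compactly supported function on the space of lattices of covolume one. As $L\to\infty$, the average
\[
\frac1L\int_0^LF(u(s)\Gamma)\,ds
\]
converges to the Haar integral of $F$. The convergence is uniform over the lattices $\Gamma$ for which all nonzero vectors of $\diag(L^{1/2},L^{-1/2})\Gamma$ have length at least $L^{-1/4}$.
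\end{theorem}

\begin{lemma}\label{lem:lattice}
The following random lattices converge in law to the Haar measure:
\begin{enumerate}[1)]
\item $\Lambda(\alpha,T)$ as $T\to\infty$, if $\alpha$ has a density;
\item $\Lambda(\alpha-1/N,N^{2/3})$ as $M\to\infty$, if $\alpha$ has exponent $2$ and $N$ is uniform on $\{1,\dots,M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1) is the classical equidistribution of expanding horocycles; see \cite[Section 5]{MS10}.

For part 2), put $L=M^{1/3}$ and $\Gamma=\Lambda(\alpha,M^{2/3})$. With $x=N/M$ we have
\begin{equation}\label{eq:lat}
\Lambda(\alpha-1/N,N^{2/3})=\diag(x^{-2/3},x^{2/3})\,u(L/x)\,\Gamma.
\end{equation}
We may replace $x$ by a uniform variable on $(0,1]$. Indeed, this changes $x$ by at most $1/M$, and so changes $L/x$ by $o(1)$ in probability.

For fixed $z>0$,
\[
\diag\bigl((zL)^{1/2},(zL)^{-1/2}\bigr)\,\Gamma=\Lambda\bigl(\alpha,(M/z)^{1/2}\bigr).
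\]
Since $\alpha$ has exponent $2$, the nonzero vectors of this lattice have length at least $M^{-o(1)}$. So Theorem~\ref{thm:horo} applies to the interval $[0,zL]$ for every $z>0$. Taking differences of these averages, we find that $(x,u(L/x)\Gamma)$ converges in law to a uniform variable and an independent Haar lattice. The Haar measure is invariant under the diagonal matrix in \eqref{eq:lat}, which completes the proof.
\end{proof}

\end{document}
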